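\documentclass[12pt]{article}
\usepackage[a4paper, left=3cm, right=3cm, top=3cm, bottom=3cm]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[all]{xy}

\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\im}{im}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Set}{\cat{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\cd}[2][]{\vcenter{\hbox{\xymatrix#1{#2}}}}
\newcommand{\tor}{\ensuremath{\relbar\joinrel\mapstochar\joinrel\rightarrow}}

\newtheorem{Prop}{Proposition}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Prop]{Definition}
\newtheorem{Ex}[Prop]{Example}

\begin{document}

\title{Analytic functors and open maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{Abstract}. We characterise the analytic functors between
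arbitrary presheaf categories: a functor is induced by a generalised species
just when it preserves sifted colimits, open maps, and wide quasi-pullbacks
along open maps. This extends theorems of Joyal and Fiore beyond the case of
groupoids. The same conditions describe the functors induced by bimodules
between coloured operads, and we deduce that every equivalence between
categories of algebras of operads in $\Set$ comes from an invertible bimodule.

\section{Introduction}

Joyal's theorem on \emph{analytic functors} \cite{joyal} says that a power
series can be recognised without knowing its coefficients. An endofunctor of
$\Set$ has the form $V \mapsto \sum_n M_n \times_{S_n} V^n$ just when it
preserves filtered colimits and wide quasi-pullbacks, these being the cones
whose comparison map to the wide pullback is surjective. The coefficients
$M_n$, and the maps between them, can then be recovered from the functor.

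Fiore, Gambino, Hyland and Winskel \cite{fghw} extended the notion of power
series from sets to presheaves. Write $SA$ for the free symmetric strict
monoidal category on a small category $A$. A \emph{generalised species} from
$A$ to $B$ is a profunctor $M \colon SA \tor B$, and its analytic functor
$\widehat A \to \widehat B$ between presheaf categories is
\begin{equation}\label{species}
X \longmapsto \int^{(a_1, \dots, a_n) \in SA}
M(\thg; a_1, \dots, a_n) \times X(a_1) \times \dots \times X(a_n)\text.
\end{equation}
Generalised species form a cartesian closed bicategory, which underlies a
model of differential linear logic \cite{fgh}. The problem addressed here is
that of recognising their analytic functors. Fiore \cite{fiore} solved it when
$A$ and $B$ are groupoids, where Joyal's conditions still give the answer. As
far as we know, the general case has remained open since. In that case Joyal's
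conditions are neither necessary nor sufficient. The functor sending a graph
to its set of components is analytic and does not satisfy them, whereas the
functor sending a set $V$ to the diagonal $V \to V \times V$ satisfies them and
is not analytic.

Our approach has a parallel in Garner's theory of \emph{double clubs}
\cite{garner}. There, profunctors are treated as the horizontal arrows of a
pseudo double category, so that pullbacks of them can be formed, and the theory
rests on \emph{horizontal pullback stability}: suitable pullback squares should
remain pullbacks when composed horizontally. Garner verifies this for $S$ by a
lifting argument. The images of two representatives in a coend differ by an
arrow of a groupoid, and a fibration hypothesis lets one lift that arrow and
bring the representatives into line.

Now an analytic functor is itself an operation of horizontal composition, so
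its exactness properties are instances of horizontal pullback stability. When
there is no groupoid the arrow becomes a zigzag. But the zigzag can still be
lifted along any map of presheaves which is \emph{open} in the sense of Joyal,
Nielsen and Winskel \cite{jnw}, meaning that its naturality squares are
quasi-pullbacks. We show that the stability obtained in this way
\emph{characterises} horizontal composition. A functor
$\widehat A \to \widehat B$ has the form \eqref{species} if and only if it
preserves sifted colimits, open maps, and those wide quasi-pullbacks in which
all but at most one of the maps to the base are open. Moreover, the maps of
species are exactly the natural transformations whose naturality squares at
open maps are quasi-pullbacks (Proposition~\ref{presheaf}). Over a groupoid
every map is open, which is why openness does not appear in the earlier
theorems.

The proof applies in a wider setting. Gambino and Joyal \cite{gj} defined
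analytic functors between categories of algebras of coloured operads to be
those induced by bimodules, and we characterise these by the same three
conditions (Proposition~\ref{main}). We also show that openness depends only
on the category of algebras, and not on the operad. A Morita theorem follows:
two operads have equivalent categories of algebras in $\Set$ only if they are
linked by an invertible bimodule (Corollary~\ref{morita}).

Several of our ingredients are due to others. We use the theorem of Joyal and
Fiore for discrete categories as an input, and we pass from free algebras to
all algebras as in the Eilenberg--Watts theorem \cite{eilenberg, watts}.
Cattani and Winskel \cite{cw} showed that composition of profunctors respects
open map bisimulation, and Corollary~\ref{necessary} contains a non-linear form
of their result. Our open maps of algebras are weak analogues of the
equifibered maps of Barkan and Steinebrunner \cite{bs}. The generic maps of
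Section~\ref{sec:morita} go back to \cite{joyal}, and were developed in
\cite{weber, sz}. Caviglia and Guti\'errez \cite{cg} described the equivalences
of categories of algebras that are induced by a morphism of operads. Finally,
the analytic functors of Garner and Hirschowitz \cite{gh} are a different class
from ours, and are not closed under composition.

\textbf{Structure of the paper}. Section~2 fixes notation for operads and
bimodules, and Section~3 states the theorem of Joyal and Fiore. In Section~4 we
introduce open maps and prove horizontal pullback stability along them, which
gives the necessity of our conditions. In Section~5 we prove their sufficiency.
Section~6 describes open maps intrinsically and derives the Morita theorem, and
Section~7 specialises to presheaf categories. Appendix~A contains a result on
retracts of free algebras, and Appendix~B shows by examples that the conditions
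cannot be weakened in the obvious ways.

\section{Operads and bimodules}

The material of this section is taken from \cite{fghw, gj}, where the details
may be found.

\subsection{Symmetric sequences}

A profunctor $A \tor B$ is a functor $B^\op \times A \to \Set$. The objects of
$SA$ are the finite lists of objects of $A$, and an arrow
$(a_1, \dots, a_n) \to (a'_1, \dots, a'_n)$ is a permutation $\sigma$ together
with arrows $a_i \to a'_{\sigma(i)}$. We regard sets as discrete categories. An
object of $\Set^C$ is a \defn{$C$-coloured set}, and a map of these is
\defn{surjective} if it is so in each colour.

\begin{Defn}
Let $C$ and $D$ be sets. A \defn{symmetric sequence} from $C$ to $D$ is a
profunctor $M \colon SC \tor D$. We use the same letter for the induced functor
$M \colon \Set^C \to \Set^D$, given by
\[
(MV)_d = \int^{(c_1, \dots, c_n) \in SC}
M(d; c_1, \dots, c_n) \times V_{c_1} \times \dots \times V_{c_n}\text.
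\]
\end{Defn}

\noindent We write the elements of $MV$ as $m(v_1, \dots, v_n)$. Two such
expressions name the same element just when one is obtained from the other by
permuting the $v_i$ and acting correspondingly on $m$. In particular, the
multiset of the $v_i$ depends only on the element, and we call it the
\defn{content} of the element.

Since finite products commute with sifted colimits in $\Set$, the functor $M$
preserves sifted colimits. These include filtered colimits and reflexive
coequalisers. Symmetric sequences compose by substitution to form a bicategory
$\cat{Sym}$, and the passage to induced functors is a homomorphism of
bicategories $\cat{Sym} \to \cat{CAT}$.

\subsection{Bimodules}

\begin{Defn}
An \defn{operad} with set of colours $C$ is a monad $(P, \eta, \mu)$ on $C$ in
$\cat{Sym}$. We write $\Alg(P)$ for the category of algebras of the induced
monad on $\Set^C$. A \defn{right $P$-module} is a symmetric sequence $M$ from
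$C$ to a set $D$, with a unital and associative action $\rho \colon MP \to M$.
If $Q$ is an operad with set of colours $D$, a \defn{bimodule} from $P$ to $Q$
is such a right module together with a unital and associative action
$\lambda \colon QM \to M$ which is a map of right modules.
\end{Defn}

\noindent We suppress forgetful functors, write $PV$ for the free algebra on
$V$, and write $\xi_X \colon PX \to X$ for the structure map of an algebra $X$.
Limits and sifted colimits in $\Alg(P)$ are computed in $\Set^C$. Every
surjection of algebras is the coequaliser of its kernel pair, and every algebra
is a reflexive coequaliser
\begin{equation}\label{canonical}
\cd[@C+1em]{PPX \ar@<2pt>[r]^-{\mu_X} \ar@<-2pt>[r]_-{P\xi_X} &
PX \ar[r]^-{\xi_X} & X\text.}
\end{equation}

Given a right $P$-module $M$ and a $P$-algebra $X$, we define $M \otimes X$ by
the following reflexive coequaliser in $\Set^D$:
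\begin{equation}\label{tensor}
\cd[@C+1em]{MPX \ar@<2pt>[r]^-{\rho_X} \ar@<-2pt>[r]_-{M\xi_X} &
MX \ar[r]^-{q_X} & M \otimes X\text.}
\end{equation}
Suppose that $M$ is a bimodule from $P$ to $Q$. Since $Q$ preserves reflexive
coequalisers, we have $Q(M \otimes X) \cong (QM) \otimes X$, and $M \otimes X$
is a $Q$-algebra with structure map
\begin{equation}\label{structure}
\lambda \otimes X \colon (QM) \otimes X \to M \otimes X\text.
\end{equation}

\begin{Defn}
A functor $\Alg(P) \to \Alg(Q)$ is \defn{analytic} if it is isomorphic to
$M \otimes (\thg)$ for some bimodule $M$ from $P$ to $Q$.
\end{Defn}

\noindent Operads, bimodules and bimodule maps form a bicategory
$\cat{OpdBim}$, which is cartesian closed \cite{gj}. It is the horizontal part
of a pseudo double category whose vertical maps are the morphisms of operads
\cite{ggv}. A $P$-algebra is a bimodule to $P$ from the operad with no colours,
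and $M \otimes X$ is then a horizontal composite. Hence
$M \mapsto M \otimes (\thg)$ is a representable homomorphism
$\cat{OpdBim} \to \cat{CAT}$.

\begin{Ex}\label{unary}
A small category $A$ is an operad with set of colours $\ob A$ and only unary
operations, namely $P(a; a') = A(a, a')$. Its algebras are the presheaves on
$A$. Let $B$ be a second small category and $M$ a symmetric sequence from
$\ob A$ to $\ob B$. A right action of $A$ on $M$ lets arrows $a_i \to a_i'$ act
on $M(b; a_1, \dots, a_n)$ compatibly with permutations, and so extends $M$
from $S(\ob A)$ to $SA$. A left action of $B$ makes $M$ contravariant in $b$.
Thus bimodules from $A$ to $B$ are profunctors $SA \tor B$, bimodule maps are
natural transformations, and the coequaliser \eqref{tensor} is the coend
\eqref{species}.
\end{Ex}

\section{Analytic functors over sets}

We next state the known characterisation, in the one case that we need.

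\begin{Defn}
Let $(f_i \colon X_i \to Y)_{i \in I}$ be a family of maps of coloured sets or
of algebras, indexed by a non-empty set. A cone $(W \to X_i)_{i \in I}$ over it
is a \defn{wide quasi-pullback} if the induced map from $W$ to the wide
pullback of the $f_i$ is surjective. When $I$ has two elements we speak of a
\defn{quasi-pullback}. A natural transformation is \defn{quasi-cartesian at}
$f$ if its naturality square at $f$ is a quasi-pullback, and is
\defn{quasi-cartesian} if this holds for every $f$.
\end{Defn}

\noindent The following is due to Joyal \cite{joyal} for a single colour. In
general it is the case of discrete groupoids in
\cite[Theorem~6.8 and Corollary~5.14]{fiore}.

\begin{Prop}\label{jf}
Let $C$ and $D$ be sets.
\begin{enumerate}[(a)]
\item A functor $\Set^C \to \Set^D$ is isomorphic to one induced by a symmetric
sequence if and only if it preserves filtered colimits and wide
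quasi-pullbacks.
\item Maps of symmetric sequences $M \to N$ correspond bijectively to
quasi-cartesian natural transformations between the induced functors.
\end{enumerate}
\end{Prop}

\noindent In particular, the multiplication of an operad, the actions of a
bimodule and the maps between modules are all quasi-cartesian. Conversely,
suppose that a functor $M$ satisfies the conditions in (a), and carries
commuting actions of the monads $P$ and $Q$ which are quasi-cartesian. By (b),
the actions come from maps of symmetric sequences, and these satisfy the same
equations. So $M$ comes from a bimodule.

\begin{Ex}
Part (a) fails for presheaves on a general category. The colimit functor
$\pi_0$ on directed graphs is analytic, being given by the species with a
single element in each unary arity and no others. The two vertices of a single
edge have empty pullback, but lie in the same component. So $\pi_0$ does not
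preserve quasi-pullbacks.
\end{Ex}

\section{Analytic functors I}

Throughout this section and the next, $P$ and $Q$ are operads with sets of
colours $C$ and $D$. Our first task is to find the pullbacks which horizontal
composition does respect.

\subsection{Open maps}

\begin{Defn}
A map of $P$-algebras $f \colon X \to Y$ is \defn{open} if the square
\begin{equation}\label{opensquare}
\cd{PX \ar[r]^-{\xi_X} \ar[d]_{Pf} & X \ar[d]^f \\ PY \ar[r]_-{\xi_Y} & Y}
\end{equation}
is a quasi-pullback. Equivalently, whenever $f(x) = p(y_1, \dots, y_n)$ for an
operation $p$ of $P$, there are $x_1, \dots, x_n$ with $f(x_i) = y_i$ and
$x = p(x_1, \dots, x_n)$.
\end{Defn}

\begin{Ex}\label{openpresheaf}
A map of presheaves on $A$ is open just when its naturality squares are
quasi-pullbacks. These are the open maps of \cite{jnw}, with the representables
as paths. If $A$ is a groupoid then every map is open. Conversely, if the map
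of representables induced by $u \colon a \to a'$ is open, then lifting the
equation $u \circ \id_a = \id_{a'} \circ u$ gives an inverse for $u$.
\end{Ex}

\begin{Ex}
A homomorphism of monoids, or of commutative monoids, is open just when it
reflects the unit and every factorisation $f(x) = y_1 y_2$ lifts to a
factorisation of $x$.
\end{Ex}

\begin{Prop}\label{freeopen}
For every map $g \colon V \to W$ of $C$-coloured sets, the map of free algebras
$Pg \colon PV \to PW$ is open.
\end{Prop}
\begin{proof}
The square \eqref{opensquare} for $Pg$ is the naturality square of $\mu$ at
$g$, and $\mu$ is quasi-cartesian.
\end{proof}

\subsection{Horizontal pullback stability}

The next proposition is analogous to the lifting step in
\cite[Section~7]{garner}. It says that a change of representative in
$M \otimes Y$ can be lifted along an open map.

\begin{Prop}\label{lifting}
Let $M$ be a right $P$-module and $f \colon X \to Y$ an open map. Then
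\[
\cd{MX \ar[r]^-{q_X} \ar[d]_{Mf} & M \otimes X \ar[d]^{M \otimes f} \\
MY \ar[r]_-{q_Y} & M \otimes Y}
\]
is a quasi-pullback.
\end{Prop}
\begin{proof}
Regard the elements of $M \otimes X$ and $M \otimes Y$ as equivalence classes
in $MX$ and $MY$. Fix a class $\alpha \subseteq MX$, and let $L \subseteq MY$ be
its image under $Mf$. This is a non-empty subset of the class
$(M \otimes f)(\alpha)$, and we must show that it is the whole class. By
\eqref{tensor}, it suffices to show for each $w \in MPY$ that
\[
\rho_Y(w) \in L \quad \text{if and only if} \quad M\xi_Y(w) \in L\text.
\]

Suppose that $\rho_Y(w) = Mf(m)$ with $m \in \alpha$. Since $\rho$ is
quasi-cartesian, there is $w' \in MPX$ with $\rho_X(w') = m$ and $MPf(w') = w$.
Then $M\xi_X(w')$ lies in $\alpha$, and its image under $Mf$ is $M\xi_Y(w)$.

Suppose instead that $M\xi_Y(w) = Mf(m)$ with $m \in \alpha$. The square
\eqref{opensquare} is a quasi-pullback, and so is its image under $M$, by
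Proposition~\ref{jf}(a). Hence there is $w' \in MPX$ with $M\xi_X(w') = m$ and
$MPf(w') = w$. Then $\rho_X(w')$ lies in $\alpha$, and its image under $Mf$ is
$\rho_Y(w)$.
\end{proof}

\begin{Defn}
A wide quasi-pullback of algebras over $(f_i \colon X_i \to Y)_{i \in I}$ is
\defn{admissible} if at most one of the $f_i$ fails to be open.
\end{Defn}

\begin{Prop}\label{stability}
For every right $P$-module $M$, the functor $M \otimes (\thg)$ sends admissible
wide quasi-pullbacks to wide quasi-pullbacks.
\end{Prop}
\begin{proof}
Let $(W \to X_i)_{i \in I}$ be a wide quasi-pullback over the maps
$f_i \colon X_i \to Y$, where $f_i$ is open for all $i$ other than $i_0$.
Suppose that the classes $\alpha_i \in M \otimes X_i$ have a common image in
$M \otimes Y$. Choose $m_{i_0} \in \alpha_{i_0}$ and put
$n = Mf_{i_0}(m_{i_0})$. By Proposition~\ref{lifting}, for each $i \neq i_0$ we
may choose $m_i \in \alpha_i$ with $Mf_i(m_i) = n$. As $M$ preserves wide
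quasi-pullbacks of coloured sets, some $m \in MW$ maps to every $m_i$. Then
$q_W(m)$ maps to every $\alpha_i$.
\end{proof}

\begin{Prop}\label{cells}
Let $\theta \colon M \to N$ be a map of right $P$-modules. Then the natural
transformation $\theta \otimes (\thg)$ is quasi-cartesian at every open map.
\end{Prop}
\begin{proof}
Let $f \colon X \to Y$ be open, and suppose that $\alpha \in N \otimes X$ and
$\beta \in M \otimes Y$ have the same image in $N \otimes Y$. Choose
$m \in \beta$. Then $\theta_Y(m)$ represents the common image, so
Proposition~\ref{lifting} for $N$ gives $n \in \alpha$ with
$Nf(n) = \theta_Y(m)$. Since $\theta$ is quasi-cartesian, there is $m' \in MX$
with $\theta_X(m') = n$ and $Mf(m') = m$. The class of $m'$ maps to both
$\alpha$ and $\beta$.
\end{proof}

\noindent No larger class of maps has this property. Indeed,
$\mu \colon PP \to P$ is a map of right modules, and the naturality square of
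$\mu \otimes (\thg)$ at $f$ is \eqref{opensquare}.

\begin{Cor}\label{necessary}
Every analytic functor $F \colon \Alg(P) \to \Alg(Q)$ satisfies:
\begin{description}
\item[(A1)] $F$ preserves sifted colimits;
\item[(A2)] $F$ preserves open maps;
\item[(A3)] $F$ sends admissible wide quasi-pullbacks to wide quasi-pullbacks.
\end{description}
\end{Cor}
\begin{proof}
The conditions are invariant under natural isomorphism, so let
$F = M \otimes (\thg)$. By \eqref{tensor}, the underlying functor of $F$ into
$\Set^D$ is a coequaliser of functors which preserve sifted colimits. This
gives (A1), and (A3) is Proposition~\ref{stability}. By \eqref{structure}, the
square \eqref{opensquare} for $Ff$ is the naturality square of
$\lambda \otimes (\thg)$ at $f$. Since $\lambda$ is a map of right modules,
(A2) follows from Proposition~\ref{cells}.
\end{proof}

\noindent A functor satisfying (A1) preserves surjections. For such a functor
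it is therefore enough to check (A3) on actual wide pullbacks.

\section{Analytic functors II}

We now prove the converse, recovering a bimodule by evaluating at free
algebras. Write $\cat{An}(P, Q)$ for the category whose objects are the
functors $\Alg(P) \to \Alg(Q)$ satisfying (A1)--(A3), and whose maps are the
natural transformations which are quasi-cartesian at every open map. This is a
category because quasi-pullbacks are closed under pasting. It contains all
natural isomorphisms between its objects.

\begin{Prop}\label{sufficient}
Every functor $F \colon \Alg(P) \to \Alg(Q)$ satisfying \textup{(A1)--(A3)} is
analytic.
\end{Prop}
\begin{proof}
Define $M \colon \Set^C \to \Set^D$ by letting $MV$ be the underlying coloured
set of $F(PV)$. We proceed in four steps.
\begin{itemize}
\item \textbf{$M$ comes from a symmetric sequence}: It preserves filtered
colimits, because the free algebra functor, $F$ and the forgetful functor all
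do. By Proposition~\ref{jf}(a), $P$ sends a wide quasi-pullback of coloured
sets to a wide quasi-pullback of free algebras. This is admissible by
Proposition~\ref{freeopen}, and so its image under $F$ is a wide quasi-pullback
by (A3). Thus Proposition~\ref{jf}(a) applies to $M$.

\item \textbf{The left action}: Let $\lambda_V \colon QMV \to MV$ be the
structure map of the $Q$-algebra $F(PV)$. This is a natural, unital and
associative action. Its naturality square at $g \colon V \to W$ is the square
\eqref{opensquare} for $F(Pg)$, which is a quasi-pullback by
Proposition~\ref{freeopen} and (A2).

\item \textbf{The right action}: The map $\mu_V \colon PPV \to PV$ is a map of
algebras, so we may put $\rho_V = F\mu_V \colon MPV \to MV$. The monad laws for
$P$ make $\rho$ unital and associative. It commutes with $\lambda$ because each
$F\mu_V$ is a map of $Q$-algebras. Its naturality square at $g \colon V \to W$
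is the image under $F$ of the square of algebras
\[
\cd{PPV \ar[r]^-{\mu_V} \ar[d]_{PPg} & PV \ar[d]^{Pg} \\
PPW \ar[r]_-{\mu_W} & PW\text.}
\]
This is a quasi-pullback, and is admissible because $Pg$ is open. So $\rho$ is
quasi-cartesian by (A3). By the remark following Proposition~\ref{jf}, $M$ is
a bimodule.

\item \textbf{$F$ is induced by $M$}: By (A1), $F$ sends \eqref{canonical} to a
reflexive coequaliser of $Q$-algebras. Its parallel pair consists of $\rho_X$
and $M\xi_X$. Comparing with \eqref{tensor}, we obtain an isomorphism of
$Q$-algebras $M \otimes X \cong FX$, natural in $X$. \qedhere
\end{itemize}
\end{proof}

\begin{Prop}\label{main}
The assignment $M \mapsto M \otimes (\thg)$ is an equivalence of categories
\[
\cat{OpdBim}(P, Q) \simeq \cat{An}(P, Q)\text.
\]
In particular, a functor $\Alg(P) \to \Alg(Q)$ is analytic if and only if it
satisfies \textup{(A1)--(A3)}, and it determines its bimodule up to
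isomorphism.
\end{Prop}
\begin{proof}
The assignment lands in $\cat{An}(P, Q)$ by Corollary~\ref{necessary} and
Proposition~\ref{cells}, and is essentially surjective by
Proposition~\ref{sufficient}. It remains to show that it is fully faithful.

For a bimodule $M$, the map $\rho_V \colon MPV \to MV$ is a split coequaliser
of $\rho_{PV}$ and $M\mu_V$. We may therefore identify the $Q$-algebra
$M \otimes PV$ with $MV$, naturally in $V$ and $M$, so that $q_{PV}$ becomes
$\rho_V$. For an algebra $X$ we then have
\[
(M \otimes \xi_X) \circ \rho_X = q_X \circ M\xi_X = q_X \circ \rho_X\text,
\]
and so $M \otimes \xi_X = q_X$. In particular, $M \otimes \mu_V = \rho_V$.

A bimodule map $\theta$ is recovered from $\theta \otimes (\thg)$ by evaluation
at free algebras, which gives faithfulness. For fullness, let
$\tau \colon M \otimes (\thg) \Rightarrow N \otimes (\thg)$ be quasi-cartesian
at open maps, and put $\theta_V = \tau_{PV} \colon MV \to NV$. By
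Proposition~\ref{freeopen}, $\theta$ is quasi-cartesian, and so comes from a
map of symmetric sequences. It commutes with the left actions because each
$\tau_{PV}$ is a map of $Q$-algebras, and with the right actions by naturality
of $\tau$ at $\mu_V$. Finally, naturality at $\xi_X$ gives
$\tau_X \circ q_X = q_X \circ \theta_X$, so that
$\tau = \theta \otimes (\thg)$.
\end{proof}

\begin{Cor}\label{biequiv}
The categories $\cat{An}(P, Q)$ are the hom-categories of a 2-category
$\cat{An}$, whose composition is that of functors and natural transformations.
It is biequivalent to $\cat{OpdBim}$, and hence is cartesian closed as a
bicategory.
\end{Cor}
\begin{proof}
By Proposition~\ref{main}, the 1-cells and 2-cells of $\cat{An}$ are, up to
natural isomorphism, those in the image of the homomorphism
$\cat{OpdBim} \to \cat{CAT}$. They are therefore closed under composition and
contain the identities. The resulting homomorphism $\cat{OpdBim} \to \cat{An}$
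is the identity on objects and an equivalence on hom-categories.
\end{proof}

\section{Morita equivalence}\label{sec:morita}

Conditions (A2) and (A3) appear to depend on the operads, since the definition
of open map refers to their operations. We now show that they depend only on
the categories of algebras.

\begin{Defn}
Let $\mathcal E$ be a category with finite coproducts and sifted colimits.
\begin{itemize}
\item An object $R$ is \defn{perfect} if $\mathcal E(R, \thg)$ preserves sifted
colimits. It is an \defn{atom} if it is perfect, is not initial, and is not a
coproduct of two non-initial perfect objects.
\item Let $(R_i)_{i \in I}$ be a finite family of objects. A function
$\varphi \colon J \to I$ between finite sets induces a map
$\varphi_* \colon \sum_j R_{\varphi(j)} \to \sum_i R_i$, and a section $s$ of
$\varphi$ induces a map $s_*$ in the other direction. We call
$g \colon R \to \sum_i R_i$ \defn{generic} if, whenever $g = \varphi_* h$ for
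some $\varphi$ and $h$, there is a section $s$ of $\varphi$ with $h = s_* g$.
\end{itemize}
\end{Defn}

\noindent Let $u \in P(c; c)$ be an idempotent unary operation. We write $R_u$
for the image of the idempotent $v \mapsto u(v)$ on the free algebra on one
element $v$ of colour $c$. Maps $R_u \to X$ correspond to elements $x \in X_c$
with $u(x) = x$.

\begin{Prop}\label{atoms}
Up to isomorphism, the atoms of $\Alg(P)$ are exactly the algebras $R_u$.
\end{Prop}
\begin{proof}
This is Corollary~\ref{rank} of Appendix~A.
\end{proof}

\begin{Prop}\label{intrinsic}
A map of $P$-algebras is open if and only if it has the right lifting property
with respect to every generic map $R \to \sum_i R_i$ in which $R$ and the $R_i$
are atoms.
\end{Prop}
\begin{proof}
Let $R = R_u$ and $R_i = R_{u_i}$, where $u$ has colour $c$ and $u_i$ has
colour $c_i$. Let $V$ consist of an element $v_i$ of colour $c_i$ for each
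$i \in I$. Then $\sum_i R_i$ is the image of the idempotent $e$ on $PV$ given
by $e(v_i) = u_i(v_i)$, and we regard it as a subalgebra of $PV$. We do the
same for $\sum_j R_{\varphi(j)}$, with generators $w_j$. The maps $\varphi_*$
and $s_*$ then act by renaming generators.

A map $g \colon R \to \sum_i R_i$ is an element of $PV$ of colour $c$ which is
fixed by $u$ and by $e$. Write it as $p(v_{\iota(1)}, \dots, v_{\iota(k)})$,
where $\iota \colon \{1, \dots, k\} \to I$. Since the element is fixed, we may
replace $p$ by $u \circ p \circ (u_{\iota(1)}, \dots, u_{\iota(k)})$, and so
assume that
\begin{equation}\label{reduced}
u \circ p = p = p \circ (u_{\iota(1)}, \dots, u_{\iota(k)})\text.
\end{equation}

We claim that $g$ is generic just when $\iota$ is a bijection. Suppose that $g$
is generic. By \eqref{reduced}, the element $h = p(w_1, \dots, w_k)$ defines a
map $R \to \sum_j R_{\iota(j)}$, and $g = \iota_* h$. So $\iota$ has a section
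$s$ with
\[
p(w_1, \dots, w_k) = p(w_{s\iota(1)}, \dots, w_{s\iota(k)})\text.
\]
Comparing contents, we see that $s\iota$ is a bijection. Hence $\iota$ is
injective as well as surjective. Conversely, suppose that $\iota$ is a
bijection and that $g = \varphi_* h$, with
$h = p'(w_{\kappa(1)}, \dots, w_{\kappa(l)})$. Comparing contents, we see that
$\varphi\kappa$ is a bijection. Then $s = \kappa(\varphi\kappa)^{-1}$ is a
section of $\varphi$ with $s\varphi\kappa = \kappa$, and so
$s_* g = s_* \varphi_* h = h$. This proves the claim.

Now let $g$ be generic, and identify $I$ with $\{1, \dots, k\}$ along $\iota$.
A commutative square from $g$ to $f \colon X \to Y$ consists of an element
$x \in X$ fixed by $u$, and elements $y_i \in Y$ fixed by $u_i$, such that
$f(x) = p(y_1, \dots, y_k)$. A filler consists of elements $x_i \in X$ fixed by
$u_i$, such that $f(x_i) = y_i$ and $x = p(x_1, \dots, x_k)$. If $f$ is open,
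there are elements $x_i$ satisfying the last two equations, and by
\eqref{reduced} the elements $u_i(x_i)$ give a filler. For the converse, take
$u$ and the $u_i$ to be identities. Every operation $p$ then defines a generic
map, and the lifting property for these maps is the definition of openness.
\end{proof}

\begin{Cor}\label{morita}
Every equivalence of categories $\Alg(P) \to \Alg(Q)$ is analytic, and is
induced by a bimodule which is an equivalence in $\cat{OpdBim}$. Thus two
operads have equivalent categories of algebras if and only if they are
equivalent in $\cat{OpdBim}$.
\end{Cor}
\begin{proof}
An equivalence preserves sifted colimits and wide pullbacks, and so satisfies
(A1) and (A3). It preserves and reflects atoms and generic maps, and so
satisfies (A2) by Proposition~\ref{intrinsic}. The same holds for its
pseudo-inverse. Since natural isomorphisms are 2-cells of $\cat{An}$, we have
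an equivalence in $\cat{An}$, and Corollary~\ref{biequiv} applies. The converse
holds because homomorphisms of bicategories preserve equivalences.
\end{proof}

\begin{Cor}
Let $P$ and $Q$ be operads with one colour, and suppose that the identity is
the only idempotent unary operation of $Q$. If $\Alg(P) \simeq \Alg(Q)$, then
$P \cong Q$.
\end{Cor}
\begin{proof}
By Proposition~\ref{atoms}, the equivalence sends the free $P$-algebra on one
element to the free $Q$-algebra on one element. These represent the forgetful
functors, so the equivalence commutes with the forgetful functors up to
isomorphism. Hence the monads $P$ and $Q$ are isomorphic. An isomorphism is
quasi-cartesian, and so comes from an isomorphism of operads by
Proposition~\ref{jf}(b).
\end{proof}

\noindent The symmetric group actions are needed here: non-isomorphic
non-symmetric operads can induce isomorphic monads \cite{leinster}.

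\section{The analytic functors between presheaf categories}

We return to the problem of the Introduction. By Example~\ref{openpresheaf}, a
map of presheaves is open when all of its naturality squares are
quasi-pullbacks.

\begin{Prop}\label{presheaf}
Let $A$ and $B$ be small categories. A functor
$F \colon \widehat A \to \widehat B$ is isomorphic to the functor
\eqref{species} of a generalised species $SA \tor B$ if and only if:
\begin{itemize}
\item $F$ preserves sifted colimits;
\item $F$ preserves open maps;
\item $F$ sends the wide pullback of any non-empty family $(X_i \to Y)$, all
but at most one of whose members are open, to a wide quasi-pullback.
\end{itemize}
The species is then unique up to isomorphism. Maps of species correspond
bijectively to the natural transformations which are quasi-cartesian at every
open map.
\end{Prop}
\begin{proof}
Regard $A$ and $B$ as operads as in Example~\ref{unary}. The three conditions
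are equivalent to (A1)--(A3) by the remark following Corollary~\ref{necessary},
and so Proposition~\ref{main} applies.
\end{proof}

\begin{Cor}
The cartesian closed bicategory of generalised species of \cite{fghw} is
biequivalent to the 2-category of presheaf categories, functors satisfying the
conditions of Proposition~\ref{presheaf}, and natural transformations which are
quasi-cartesian at open maps.
\end{Cor}
\begin{proof}
The passage from a species to its analytic functor is a homomorphism of
bicategories, being represented by the empty category. As a homomorphism into
the stated 2-category it is surjective on objects, and is an equivalence on
hom-categories by Proposition~\ref{presheaf}.
\end{proof}

\noindent When $A$ and $B$ are groupoids, every map is open. The second
condition is then vacuous, the third concerns all wide pullbacks, and the
2-cells are the quasi-cartesian transformations of \cite{fiore}. In that case
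Fiore's theorem also allows sifted colimits to be replaced by filtered colimits
and surjections. Example~\ref{image} shows that this is not possible in
general.

\section*{Appendix A: Perfect algebras}

Here we describe the perfect algebras of an operad $P$. Let $V$ and $W$ be
coloured sets with finitely many elements in total. We regard the content of an
element of $PV$ as a row vector in $\mathbb N^V$. For a map of algebras
$h \colon PV \to PW$, let $N_h$ be the $V \times W$ matrix whose $v$-th row is
the content of $h(v)$. Since $h$ acts by substitution, it multiplies contents
on the right by $N_h$, and so $N_{kh} = N_h N_k$. If $W \subseteq V$, then $PW$
is the subalgebra of $PV$ consisting of the elements whose content is supported
on $W$.

\begin{Prop}\label{perfect}
The following are equivalent for a $P$-algebra $R$:
\begin{enumerate}[(a)]
\item $R$ is perfect;
\item $R$ is a retract of $PV$ for some finite $V$;
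\item $R$ is a finite coproduct of algebras of the form $R_u$.
\end{enumerate}
\end{Prop}
\begin{proof}
For finite $V$, the functor represented by $PV$ is a finite product of
components of the forgetful functor, and so preserves sifted colimits. The same
is then true of its retracts, so (b) implies (a). If $R$ is perfect, then by
\eqref{canonical} its identity factors through $PR$. As $PR$ is the filtered
union of the $PV$ with $V \subseteq R$ finite, the identity factors through one
of these. So (a) implies (b). Clearly (c) implies (b).

Assume (b), and choose $V$ with as few elements as possible. Let $e$ be the
corresponding idempotent on $PV$, and put $N = N_e$, so that $N^2 = N$. By
minimality, $e$ does not factor through $PW$ for any proper subset
$W \subset V$, since otherwise $R$ would be a retract of $PW$.

The matrix $N$ has no zero column. For if column $z$ were zero, then $e$ would
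take its values in $PW$, where $W = V \setminus \{z\}$. Nor has $N$ a zero row.
For if row $z$ were zero, then $e(z)$ would be the value $t$ of a nullary
operation. Define $r \colon PV \to PW$ by sending $z$ to $t$ and fixing the
other generators. Since $e(t) = t$, the restriction of $e$ to $PW$ composes
with $r$ to give $e$, again contradicting minimality.

Let $\mathbf 1$ be the column vector of ones, and put $\mathbf s = N\mathbf 1$.
As $N$ has no zero row, $\mathbf s - \mathbf 1$ has non-negative entries. Also
\[
N(\mathbf s - \mathbf 1) = N^2 \mathbf 1 - N\mathbf 1 = 0\text.
\]
As $N$ has no zero column, it follows that $\mathbf s = \mathbf 1$. So $N$ is
the matrix of a function $V \to V$. This function is surjective and idempotent,
and hence is the identity.

Thus $e(v) = u_v(v)$ for each $v \in V$, where $u_v$ is a unary operation. The
equation $e^2 = e$ makes each $u_v$ idempotent. So $e$ is the coproduct of the
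idempotents defining the $R_{u_v}$, and $R \cong \sum_v R_{u_v}$.
\end{proof}

\begin{Cor}\label{rank}
A $P$-algebra is an atom if and only if it is isomorphic to some $R_u$.
\end{Cor}
\begin{proof}
Let $R$ be perfect, and choose $i \colon R \to PV$ and $r \colon PV \to R$ with
$V$ finite and $ri = \id$. Define the \emph{rank} of $R$ to be the trace of
$N_{ir}$. For a second choice $(i', r')$ we have $ir = (ir')(i'r)$ and
$i'r' = (i'r)(ir')$, so the two traces agree. Rank is additive on finite
coproducts, and $R_u$ has rank $1$. By Proposition~\ref{perfect}, a perfect
algebra of rank $n$ is therefore a coproduct of $n$ algebras of the form $R_u$,
and it is initial just when $n = 0$. It follows that the atoms are the perfect
algebras of rank $1$.
\end{proof}

\section*{Appendix B: The three conditions}

The following examples show that none of (A1)--(A3) can be omitted, even for
presheaves. Let $\mathcal E$ be the category of presheaves on the arrow
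category. Its objects are functions $r \colon X_1 \to X_0$, and $r$ is
injective for the free ones. A map $f \colon X \to Y$ is open just when, for
all $x \in X_0$ and $y \in Y_1$ with $f(x) = r(y)$, there is $z \in X_1$ with
$r(z) = x$ and $f(z) = y$. Every map of sets is open, so (A2) is automatic for
functors into $\Set$.

\begin{Ex}\label{image}
In (A1), filtered colimits and surjections do not suffice. The functor
$F \colon \mathcal E \to \Set$ given by $FX = \im r$ preserves both. To check
(A3), take a family $(f_i \colon X^i \to Y)$ in which $f_i$ is open for
$i \neq i_0$, and elements $x^i \in FX^i$ with a common image. Write
$x^{i_0} = r(z^{i_0})$. For $i \neq i_0$, openness gives $z^i$ with
$r(z^i) = x^i$ and $f_i(z^i) = f_{i_0}(z^{i_0})$. The $z^i$ form an element of
the wide pullback, whose image under $r$ is $(x^i)$.

However, the natural surjection $X_1 \to FX$ is invertible for free $X$ and not
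for $X = (2 \to 1)$. So $F$ does not preserve the coequalisers
\eqref{canonical}, and is not analytic.
\end{Ex}

\begin{Ex}
Condition (A2) does not follow from the others. The functor
$\Set \to \mathcal E$ which sends $V$ to the diagonal $V \to V \times V$
preserves sifted colimits and all limits, and so satisfies (A1) and (A3). But
it sends the open map $2 \to 1$ to the unique map
$(2 \to 4) \to (1 \to 1)$, which is not open.
\end{Ex}

\begin{Ex}
In (A3), one of the maps must be allowed to be arbitrary. Let
$K \colon \mathcal E \to \Set$ send $X$ to the pushout of
$X_0 \leftarrow X_1 \to 1$, which consists of $X_0 \setminus \im r$ and a base
point. As a colimit of functors satisfying (A1), $K$ satisfies (A1). If $f$ is
open, then $x \in \im r$ just when $f(x) \in \im r$, and so $Kf$ sends only the
base point to the base point. It follows that $K$ sends the wide pullback of
any family of open maps to a wide quasi-pullback.

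Now pull back the open map $(\emptyset \to \emptyset) \to (1 \to 1)$ along
$(\emptyset \to 1) \to (1 \to 1)$. The result is $(\emptyset \to \emptyset)$.
The functor $K$ sends $(\emptyset \to 1)$ to a set with two elements, and the
other three corners of the square to singletons. So $K$ does not satisfy (A3),
and is not analytic.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{bs}
S.~Barkan and J.~Steinebrunner.
The equifibered approach to $\infty$-properads.
arXiv:2211.02576, 2022.

\bibitem{cw}
G.~L. Cattani and G.~Winskel.
Profunctors, open maps and bisimulation.
\emph{Math. Structures Comput. Sci.} 15 (2005), 553--614.

\bibitem{cg}
G.~Caviglia and J.~J. Guti\'errez.
Morita homotopy theory for $(\infty,1)$-categories and $\infty$-operads.
\emph{Forum Math.} 31 (2019), 661--684.

\bibitem{eilenberg}
S.~Eilenberg.
Abstract description of some basic functors.
\emph{J. Indian Math. Soc.} 24 (1960), 231--234.

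\bibitem{fiore}
M.~Fiore.
Analytic functors between presheaf categories over groupoids.
\emph{Theoret. Comput. Sci.} 546 (2014), 120--131. arXiv:1303.5638.

\bibitem{fgh}
M.~Fiore, N.~Gambino and M.~Hyland.
Monoidal bicategories, differential linear logic, and analytic functors.
arXiv:2405.05774, 2024.

\bibitem{fghw}
M.~Fiore, N.~Gambino, M.~Hyland and G.~Winskel.
The cartesian closed bicategory of generalised species of structures.
\emph{J. London Math. Soc.} 77 (2008), 203--220.

\bibitem{ggv}
N.~Gambino, R.~Garner and C.~Vasilakopoulou.
A unified treatment of commuting tensor products of categories, operads,
symmetric multicategories and their bimodules.
arXiv:2511.14402, 2025.

\bibitem{gj}
N.~Gambino and A.~Joyal.
On operads, bimodules and analytic functors.
\emph{Mem. Amer. Math. Soc.} 249 (2017), no.~1184.

\bibitem{garner}
R.~Garner.
Double clubs.
\emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 47 (2006), 261--317.

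\bibitem{gh}
R.~Garner and T.~Hirschowitz.
Shapely monads and analytic functors.
\emph{J. Logic Comput.} 28 (2018), 33--83.

\bibitem{joyal}
A.~Joyal.
Foncteurs analytiques et esp\`eces de structures.
In \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, Springer,
1986, 126--159.

\bibitem{jnw}
A.~Joyal, M.~Nielsen and G.~Winskel.
Bisimulation from open maps.
\emph{Inform. and Comput.} 127 (1996), 164--185.

\bibitem{leinster}
T.~Leinster.
Are operads algebraic theories?
\emph{Bull. London Math. Soc.} 38 (2006), 233--238.

\bibitem{sz}
S.~Szawiel and M.~Zawadowski.
Theories of analytic monads.
\emph{Math. Structures Comput. Sci.} 24 (2014), e240604.

\bibitem{watts}
C.~E. Watts.
Intrinsic characterizations of some additive functors.
\emph{Proc. Amer. Math. Soc.} 11 (1960), 5--8.

\bibitem{weber}
M.~Weber.
Generic morphisms, parametric representations and weakly cartesian monads.
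\emph{Theory Appl. Categ.} 13 (2004), 191--234.

\end{thebibliography}

\end{document}
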